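\documentclass[twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\reg}{reg}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
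\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\iz}{\mathfrak{z}}

\newcounter{numb}
\newenvironment{fact}%
{\begin{list}{}{\setlength{\labelwidth}{5.5ex}\setlength{\leftmargin}{6.5ex}%
\setlength{\labelsep}{1ex}\setlength{\topsep}{2ex}}%
\addtocounter{numb}{1}\item[\textbf{(\thesection.\thenumb)}\hfill]\em}%
{\end{list}}

\begin{document}

\title{Bounding cohomology by nilpotent thickening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D45, 14F17}
\keywords{Castelnuovo--Mumford regularity, cohomological Hilbert function, Koszul complex, radical, Eisenbud--Goto conjecture}

\begin{abstract}
The regularity of a projective variety admits no polynomial bound in terms of its degree, and the regularity of a scheme defined by equations of small degree can be doubly exponential in the number of variables. We show that both phenomena disappear after a nilpotent thickening in a larger projective space. Every subscheme of $\PP^r$ defined by forms of degree at most $D$ has a thickening of regularity at most $r(D-1)+1$, and this is sharp. In characteristic zero every variety of dimension $n\geq1$ and degree $d$, with arbitrary singularities, is the support of a scheme of regularity at most $n(d-1)+1$. We also show that the regularity of the radical of an ideal is not bounded by any function of the regularity of the ideal.
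\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a closed subscheme of a projective space over a field $K$, with ideal sheaf $\cI_X$. Its \emph{cohomological Hilbert functions} are
$$h^i_X:\Z\ra\N,\quad k\mapsto\dim_K H^i(\cI_X(k)),$$
and its \emph{regularity} $\reg X$ is the least $m$ such that $h^i_X(m-i)=0$ for all $i\geq1$. These functions can be raised by Gr\"obner deformations. Fumasoli \cite{F} used this to prove that, in characteristic zero, lower bounds on them cut out connected subsets of the Hilbert scheme. We ask the opposite question: how far can they be lowered, if only the underlying set of $X$ is kept?

For smooth varieties in characteristic zero good upper bounds are classical. If $X$ has dimension $n$ and degree $d\geq2$, then $\reg X\leq(n+1)(d-2)+2$ by a theorem of Mumford \cite{BM}. If it has codimension $e$ and is defined by forms of degree at most $D$, then $\reg X\leq e(D-1)+1$ by Bertram, Ein and Lazarsfeld \cite{BEL}; see \cite{CU} for mild singularities. Without hypotheses on the singularities no bounds of this size exist. The regularity of a subscheme of $\PP^r$ with equations of bounded degree can be doubly exponential in $r$ \cite{MM}, \cite{BS}. Moreover, McCullough and Peeva \cite{MP} disproved the conjecture of Eisenbud and Goto \cite{EG} by showing that the regularity of varieties is not bounded by any polynomial in the degree.

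We prove that linear bounds of both kinds hold for all singularities, provided that nilpotent functions may be added. By a \emph{thickening} of a subscheme $W\subset\PP^r$ we mean a subscheme $X$ of a projective space containing $\PP^r$ as a linear subspace, such that $X_\red=W_\red$ and $X\cap\PP^r=W$ as schemes. The main results are the following (cf.\ Theorems \ref{equations} and \ref{degree}):

\begin{fact}
Let $W\subset\PP^r$ be defined by forms of degrees $d_1\geq\dots\geq d_s\geq1$ over any field. Then $W$ has a thickening $X$ with
$$\reg X\leq 1+\sum_{i=1}^{\min\{r,s\}}(d_i-1).$$
\end{fact}

\begin{fact}
Let $K$ be algebraically closed of characteristic zero. Every projective variety of dimension $n\geq1$ and degree $d$ is the support of a scheme $X$, in a possibly larger projective space, with $\reg X\leq n(d-1)+1$.
\end{fact}

The bound in (1.1) is attained by finite complete intersections. The bound in (1.2) is optimal up to the factor $n$, as hypersurfaces show. For surfaces we obtain the bound $d$, by adding only embedded components and without enlarging the projective space.

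Both statements rest on an exact computation. Let $W$ be the zero scheme of a homomorphism $f:\cF\ra\cO_{\PP^r}$, where $\cF$ is a vector bundle. If the Koszul complex of $f$ were a resolution, the cohomology of $\cI_W$ would be the hypercohomology of
$$\Kos_+(f):\quad\dots\ra\Lambda^3\cF\ra\Lambda^2\cF\ra\cF.$$
Inexact complexes have long been used to bound regularity when their homology has support of small dimension \cite{GLP}. For a thickening no such condition is needed (cf.\ Theorem \ref{thickening}):

\begin{fact}
There is a thickening $X$ of $W$ with $h^i_X(k)=\dim_K\HH^i(\Kos_+(f)(k))$ for $i=1$, $k\geq1$ and for $i\geq2$, $k\geq-r$.
\end{fact}

To construct $X$ we perturb the equations by new variables of very negative degree, which makes the Koszul complex exact. We then pass to an infinitesimal neighbourhood of high order. Statement (1.1) follows directly from (1.3). For (1.2) we need a suitable bundle $\cF$, which is derived from the next fact (cf.\ Proposition~\ref{norm}):

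\begin{fact}
In characteristic zero the ideal sheaf of a variety $Y\subset\PP^r$ of degree $d$ receives a morphism from a $d$-regular complex which is an isomorphism outside a proper closed subset of $Y$.
\end{fact}

The idea behind (1.4) comes from the theorems of Conca and Herzog \cite{CH} and of Derksen and Sidman \cite{DS}, by which a product or an intersection of $d$ ideals of linear forms is $d$-regular. Over the Galois closure of a finite projection, $Y$ splits into $d$ sections of a projective bundle. We tensor their Koszul complexes and descend the result with the help of the canonical sheaf.

These results show that a scheme can be far more regular than its support. Ravi \cite{R} proved $\reg\sqrt{\ia}\leq\reg\ia$ for several classes of ideals and raised the general question. Chardin and D'Cruz \cite{CD} gave counterexamples. On the other hand Eisenbud, Green, Hulek and Popescu \cite{EGHP} showed that the support of a $2$-regular scheme is $2$-regular. Two elementary examples show that nothing of this remains in higher regularity (cf.\ Theorem~\ref{radical}):

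\begin{fact}
The supports of $3$-regular schemes have unbounded regularity. This remains true if the schemes are required to be arithmetically Cohen-Macaulay curves, or if the supports are required to be smooth irreducible surfaces.
\end{fact}

The limits of (1.1) and (1.2) should be kept in mind. The number of added variables is not controlled. No bound for the regularity of the variety itself is obtained; in particular, we do not settle the Eisenbud--Goto conjecture for smooth varieties. For $n\geq3$ I do not know whether (1.2) holds with the bound $d$, or inside the given projective space.

\medskip
\section{Preliminaries}
This section fixes the notation and collects the facts on complexes which are used later. Complexes are indexed cohomologically.

\subsection{Notations and definitions}
\begin{notation}
Let $K$ be a field, $r\geq1$, $S:=K[X_0,\dots,X_r]$, $P:=\PP^r=\Proj S$ and $\cO:=\cO_P$. The closed subschemes of $P$ which we consider are nonempty. We use repeatedly that $H^i(\cO(k))=0$ for $i\geq1$ and $k\geq-r$.

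A subscheme is \emph{$m$-regular} if its regularity is at most $m$. The regularity equals that of the saturated ideal, and it does not change under a linear embedding of the ambient space.
\end{notation}

\begin{definition}
A \emph{thickening} of a closed subscheme $W\subset P$ is a closed subscheme $X\subset\Proj S[Y_1,\dots,Y_M]$, for some $M\in\N$ and with the standard grading, such that $X\cap V(Y_1,\dots,Y_M)=W$ and $X_\red=W_\red$.
\end{definition}

\begin{notation}
Let $\cF$ be a vector bundle on a scheme $T$, and let $f:\cF\ra\cO_T$ be a homomorphism. The \emph{zero scheme} of $f$ is defined by the ideal $f(\cF)$. The Koszul complex $\Kos(f)$ has $\Lambda^j\cF$ in degree $-j$ for $j\geq0$. Its truncation $\Kos_+(f)$ has $\Lambda^j\cF$ in degree $1-j$ for $j\geq1$. Thus $\Kos(f)$ is the cone of $\Kos_+(f)\ra\cO_T$.
\end{notation}

\begin{remark}\label{chase}
Let $E$ be a complex of quasi-coherent sheaves on $P$ in degrees $\leq0$. Since $P$ has cohomological dimension $r$, the hypercohomology spectral sequences converge, and they give the following.

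a) If $H^{i+s}(E^{-s})=0$ for all $s\geq0$, then $\HH^i(E)=0$.

b) If $H^s(E^{-s})=0$ for all $s\geq1$, then $H^0(E^0)\ra\HH^0(E)$ is surjective.

c) If $E$ is exact outside a closed set of dimension $n$, then $\HH^i(E)=0$ for $i>n$.
\end{remark}

\subsection{Regular complexes}
Let $D^b(P)$ be the bounded derived category of coherent sheaves on $P$. Tensor products in $D^b(P)$ are derived. For complexes the following form of regularity is convenient.

\begin{definition}
For $m\in\Z$ let $\cL_m$ be the smallest class of objects of $D^b(P)$ which contains $\cO(-m-s)[s]$ for all $s\geq0$ and is closed under isomorphisms, extensions and direct summands. Its members are called \emph{$m$-regular complexes}.
\end{definition}

\begin{lemma}\label{regular}
Let $C\in\cL_m$ and $C'\in\cL_{m'}$.

a) The cohomology sheaves of $C$ lie in degrees $\leq0$.

b) $\HH^i(C(k))=0$ for $i\geq1$ and $k\geq m-i$.

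c) $C\otimes C'\in\cL_{m+m'}$.
\end{lemma}

\begin{proof}
Each assertion is preserved by extensions and direct summands, so we may assume $C=\cO(-m-s)[s]$ and $C'=\cO(-m'-s')[s']$. Then a) and c) are clear. The group in b) is $H^{i+s}(\cO(k-m-s))$. It vanishes unless $i+s=r$, and in that case it vanishes because $k-m-s\geq-r$.
\end{proof}

The next lemma replaces a complex by a single vector bundle, without adding higher cohomology to its tensor powers.

\begin{lemma}\label{bundle}
Let $C\in D^b(P)$ have its cohomology sheaves in degrees $\leq0$. Then $C$ is represented by a bounded complex $E$ of vector bundles in degrees $\leq0$ such that, with $\cF:=E^0$, the inclusion $\cF\ra E$ induces injections
$$H^b(\cF^{\otimes j}(k))\ra\HH^b(E^{\otimes j}(k))\qquad\text{for }b\geq1,\ 1\leq j\leq r,\ k\geq-r.$$
\end{lemma}

\begin{proof}
By Serre's vanishing theorem there is $c\geq0$ such that
\begin{equation}\label{choice}
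\HH^b(C^{\otimes a}(k))=0\qquad\text{for }b\geq1,\ 0\leq a<r,\ k\geq c-r.
\end{equation}
As $P$ is smooth, $C$ is perfect, with Tor-amplitude in $[-l,0]$ for some $l\geq0$. Its dual $C^\vee$ has Tor-amplitude in $[0,l]$. Every coherent sheaf is a quotient of a finite sum of line bundles $\cO(-c')$ with $c'\geq c$. Hence $C^\vee$ is represented by a complex $Q$ of such sums in degrees $\leq l$. By the Tor-amplitude, $Q$ is exact in negative degrees and the cokernel of $Q^{-1}\ra Q^0$ is locally free. Let $E$ be the dual of the complex
$$Q^0/\operatorname{im}Q^{-1}\ra Q^1\ra\dots\ra Q^l.$$
It represents $C$. There is an exact triangle $E'\ra\cF\ra C$, where $E':=E^{\leq-1}[-1]$ lies in degrees $\leq0$ and its terms are sums of line bundles $\cO(c')$ with $c'\geq c$.

Take the $j$th tensor power of $\cF\ra C$ and complete it to an exact triangle $N\ra\cF^{\otimes j}\ra C^{\otimes j}$. Then $N$ is an iterated extension of objects $C^{\otimes a}\otimes E'^{\otimes(j-a)}$ with $a<j$. It is therefore an iterated extension of objects $C^{\otimes a}(c')[s]$ with $a<j$, $c'\geq c$ and $s\geq0$. By \eqref{choice} we have $\HH^b(N(k))=0$ for $b\geq1$ and $k\geq-r$, which proves the assertion.
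\end{proof}

\medskip
\section{Thickenings of zero schemes}\label{section thickenings}
In this section $K$ is arbitrary. We fix a vector bundle $\cF$ on $P$ and a homomorphism $f:\cF\ra\cO$ with zero scheme $W$. Nothing is assumed about the dimension of $W$.

\subsection{Perturbing the equations}
\begin{notation}\label{perturbation}
Choose $c\geq1$ such that $\cF^\vee(c)$ is generated by its global sections and
\begin{equation}\label{positive}
H^b(\Lambda^j\cF\otimes\cO(k))=0\qquad\text{for }b\geq1,\ j\geq0,\ k\geq c-r.
\end{equation}
The first condition gives a locally split injection $\iota:\cF\ra\cO(c)^N$ for some $N$.

Let $A:=S[Z_1,\dots,Z_N]$, graded by $\deg X_i=1$ and $\deg Z_i=-c$. The sheaf on $P$ associated with the graded $S$-module $A$ is the algebra
$$\cA:=\Sym(\cO(c)^N)=\bigoplus_{\beta\in\N^N}\cO(c|\beta|),$$
and $H^0(\cA(k))=A_k$ for all $k$. Let $\iz\subset\cA$ be the ideal formed by the summands with $\beta\neq0$. The homomorphism $f-\iota:\cF\ra\cO\oplus\cO(c)^N\subset\cA$ extends to an $\cA$-linear map $g:\cF\otimes\cA\ra\cA$. Let $\cR$ be its cokernel. Then $\cR$ is an $\cO$-algebra with $\cR/\iz\cR=\cO_W$.

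In quotients such as $H^0(\cR(k))/A_k$ we divide by the image of the natural map.
\end{notation}

\begin{lemma}\label{comparison}
For $k\geq-r$ and $i\geq1$ there are isomorphisms
$$H^i(\cR(k))\cong\HH^i(\Kos(f)(k)),\qquad H^0(\cR(k))/A_k\cong\HH^0(\Kos(f)(k))/S_k.$$
\end{lemma}

\begin{proof}
Locally on $P$ a basis $e_1,\dots,e_s$ of $\cF$ is mapped by $\iota$ to a part of a basis of $\cO(c)^N$. Hence the elements $g(e_\nu)=f(e_\nu)-\iota(e_\nu)$ are part of a system of polynomial coordinates of $\cA$ over $\cO$. They form a regular sequence, and so $\Kos(g)$ is a resolution of $\cR$.

Reduction modulo $\iz$ gives an exact sequence of complexes
$$0\ra\iz\Kos(g)\ra\Kos(g)\ra\Kos(f)\ra0.$$
The terms of the first complex are direct sums of sheaves $\Lambda^j\cF\otimes\cO(c|\beta|)$ with $\beta\neq0$. By \eqref{positive} their twists by $k\geq-r$ have no higher cohomology. By Remark~\ref{chase} the group $\HH^i(\iz\Kos(g)(k))$ vanishes for $i\geq1$, and for $i=0$ it is a quotient of $H^0(\iz(k))$. Since $A_k=S_k\oplus H^0(\iz(k))$, the long exact sequence gives both isomorphisms.
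\end{proof}

\subsection{Infinitesimal neighbourhoods}
The algebra $\cR$ has the desired cohomology, but it need not be coherent. We show that a high power of $\iz$ may be divided out without harm. This is a variant of Serre's vanishing theorem, of the kind familiar from subvarieties with ample conormal sheaf.

\begin{lemma}\label{powers}
There is $t\geq2$ such that for all $k\geq-r$

a) $H^i(\iz^t\cR(k))=0$ for $i\geq1$,

b) $H^0(\iz^t\cR(k))$ is contained in the image of $A_k\ra H^0(\cR(k))$.
\end{lemma}

\begin{proof}
Let $\ia:=\bigoplus_kH^0((\operatorname{im}g)(k))\subset A$. Then $\cR$ is the sheaf associated with $A/\ia$. Let $A':=A[W_1,\dots,W_N]$ be bigraded, with $A_k$ in bidegree $(k,0)$ and $W_i$ in bidegree $(-c,1)$. The Rees algebra
$$M:=\bigoplus_{t\geq0}(Z_1,\dots,Z_N)^t(A/\ia)\,T^t$$
is a bigraded quotient of $A'$ by $W_i\mapsto Z_iT$. As $A'$ is Noetherian, there is a resolution $\dots\ra F_1\ra F_0=A'\ra M$ by finitely generated bigraded free $A'$-modules.

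Take the part of second degree $t$ and sheafify on $P$. This gives a resolution of $\iz^t\cR$. A basis element of $F_s$ of bidegree $(a,\tau)$ contributes to its $s$th term a direct sum of line bundles
$$\cO\bigl(c|\beta|+c(t-\tau)-a\bigr),\qquad\beta\in\N^N.$$
Only finitely many bidegrees $(a,\tau)$ occur for $s\leq r$. So for large $t$ all line bundles in the terms with $s\leq r$ have nonnegative degree, and their twists by $k\geq-r$ have no higher cohomology. Now a) follows from Remark~\ref{chase}~a). By Remark~\ref{chase}~b) the space $H^0(\iz^t\cR(k))$ is the image of $A'_{(k,t)}$, which proves b).
\end{proof}

\begin{theorem}\label{thickening}
There is a thickening $X$ of $W$ such that
$$H^i(\cI_X(k))\cong\HH^i(\Kos_+(f)(k))$$
for $i=1$, $k\geq1$ and for $i\geq2$, $k\geq-r$.
\end{theorem}

\begin{proof}
Choose $t$ as in Lemma~\ref{powers}, and let $X$ be the relative spectrum of the coherent $\cO$-algebra $\cR/\iz^t\cR$. It is finite over $P$, so the pullback $\cO_X(1)$ of $\cO(1)$ is ample. By Lemmas \ref{comparison} and \ref{powers} we have, for $k\geq-r$ and $i\geq1$,
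\begin{equation}\label{cohomology}
\begin{aligned}
H^i(\cO_X(k))&\cong\HH^i(\Kos(f)(k)),\\
H^0(\cO_X(k))/A_k&\cong\HH^0(\Kos(f)(k))/S_k.
\end{aligned}
\end{equation}

We now embed $X$. Introduce one variable $Y_\mu$ of degree one for each of the finitely many monomials $X^\alpha Z^\beta\in A_1$ with $1\leq|\beta|<t$, and put $S':=S[Y_1,\dots,Y_M]$. Sending $Y_\mu$ to its monomial defines a graded homomorphism $S'\ra\bigoplus_{k\geq0}H^0(\cO_X(k))$. For $k\geq1$ a monomial $X^\alpha Z^\beta\in A_k$ has $|\alpha|=k+c|\beta|$. It is thus the product of a monomial in $S_{k-1}$ and a monomial in $A_1$, and it vanishes on $X$ if $|\beta|\geq t$. Hence $S'_k$ and $A_k$ have the same image in $H^0(\cO_X(k))$.

Over the open set $X_a\neq0$ the algebra $\cO_X$ is generated over $\cO$ by the functions $X_a^{c+1}Z_i/X_a$. These functions also generate the nilpotent ideal $\iz\cO_X$, and each of them is of the form $Y_\mu/X_a$. Therefore $X\ra\Proj S'$ is a closed immersion, and the $Y_\mu$ cut out on $X$ the subscheme with structure sheaf $\cR/\iz\cR=\cO_W$. So $X$ is a thickening of~$W$.

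For $k\geq-r$ the structure sheaves of $P$ and of $\Proj S'$, twisted by $k$, have no higher cohomology. Hence the two sides of the first line of \eqref{cohomology} are $H^{i+1}(\cI_X(k))$ and $\HH^{i+1}(\Kos_+(f)(k))$. For $k\geq1$ the two sides of the second line are $H^1(\cI_X(k))$ and $\HH^1(\Kos_+(f)(k))$.
\end{proof}

\begin{corollary}\label{criterion}
Let $m\geq2$, and assume that
$$H^{i+j-1}(\Lambda^j\cF\otimes\cO(m-i))=0\qquad\text{for all }i,j\geq1.$$
Then $W$ has an $m$-regular thickening.
\end{corollary}

\begin{proof}
Let $X$ be as in Theorem~\ref{thickening}. For $1\leq i\leq r+1$ the theorem applies with $k=m-i$, and $h^i_X(m-i)=0$ by Remark~\ref{chase}~a). For $i>r+1$ the same vanishing holds because $\dim X\leq r$.
\end{proof}

\medskip
\section{A regular complex attached to a variety}\label{section norm}
In this section $K$ is algebraically closed of characteristic zero. Our aim is the following statement.

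\begin{proposition}\label{norm}
Let $Y\subsetneq P$ be a reduced closed subscheme, and let $d$ be the sum of the degrees of its irreducible components. Then there are $C\in\cL_d$ and a morphism $\varphi:C\ra\cO$ such that

a) $\varphi$ is an isomorphism on $P\setminus Y$,

b) near each generic point of $Y$, it induces an isomorphism of $C$ with $\cI_Y$.
\end{proposition}

By Lemma~\ref{regular}~c) we may take the tensor product over the components, so it suffices to treat an irreducible $Y$. If $Y$ is a point, we take the truncated Koszul complex of $r$ linear forms defining it. For the rest of the section let $Y$ be irreducible of dimension $n$, with $1\leq n<r$.

\subsection{The Galois closure of a projection}
\begin{notation}\label{Galois}
Choose coordinates such that $\Pi:=V(X_0,\dots,X_n)$ does not meet $Y$. The projection $\pi:Y\ra\PP^n$ from $\Pi$ is finite of degree $d$. Let $G$ be the group of the Galois closure of $K(Y)/K(\PP^n)$. Let $\Gamma$ be a $G$-equivariant projective resolution (cf.\ \cite[Chap.~3]{K}) of the normalization of $\PP^n$ in this closure, with structure map $h:\Gamma\ra\PP^n$. The $d$ embeddings of $K(Y)$ into the closure give morphisms $p_1,\dots,p_d:\Gamma\ra Y$ over $\PP^n$, which are permuted by $G$.

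Let $U\subset\PP^n$ be a dense open set over which $\pi$ is \'etale, $h$ is a $G$-torsor, and $p_1(\gamma),\dots,p_d(\gamma)$ are the $d$ distinct points of $\pi^{-1}(h(\gamma))$.

Put $\omega:=\omega_\Gamma\otimes h^*\omega_{\PP^n}^{-1}$ and $\cW:=h_*\omega$. The line bundle $\omega$ is $G$-linearized. Pullback of forms gives an invariant section of $\omega$ which trivializes it over $U$.
\end{notation}

\begin{lemma}\label{canonical}
a) $R^ih_*\omega=0$ for $i\geq1$.

b) $\cW^G=\cO_{\PP^n}$.

c) There is an exact sequence
$$0\ra\cO_{\PP^n}(-n)^{a_n}\ra\dots\ra\cO_{\PP^n}(-1)^{a_1}\ra\cO_{\PP^n}^{a_0}\ra\cW\ra0.$$
\end{lemma}

\begin{proof}
a) This is the Grauert--Riemenschneider theorem for the generically finite morphism $h$ (cf.\ \cite[4.3.9]{L}).

b) We must show that a rational $n$-form on $\PP^n$ is regular on an open set if its pullback is regular over that set. Suppose that the form has order $a$ along a prime divisor. Along a divisor of $\Gamma$ above it, with ramification index $\epsilon$, the pullback has order $\epsilon(a+1)-1$. This is nonnegative only if $a\geq0$.

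c) By a) we have $H^i(\cW(-i))=H^i(\Gamma,\omega_\Gamma\otimes h^*\cO_{\PP^n}(n+1-i))$. For $1\leq i\leq n$ the line bundle $h^*\cO_{\PP^n}(n+1-i)$ is nef and big. So this group vanishes by the Kawamata--Viehweg theorem \cite[4.3.1]{L}, and $\cW$ is $0$-regular. Hence the graded module $\bigoplus_{k\geq0}H^0(\cW(k))$ has a linear free resolution \cite{EG}. It has positive depth, so the length of this resolution is at most $n$.
\end{proof}

\subsection{Descent of a product of Koszul complexes}
\begin{notation}
Let $\sigma:B\ra P$ be the blow-up of $\Pi$, and let $\Delta$ be the exceptional divisor, with equation $\xi\in H^0(\cO_B(\Delta))$. The projection from $\Pi$ becomes a projective bundle $q:B\ra\PP^n$, and
$$\cO_B(1):=\sigma^*\cO(1)=q^*\cO_{\PP^n}(1)\otimes\cO_B(\Delta).$$
The sections $\xi,X_{n+1},\dots,X_r$ are homogeneous coordinates on the fibres of $q$. We regard $Y$ as a subvariety of $B$, disjoint from $\Delta$.
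\end{notation}

\begin{lemma}\label{blowup}
$R\sigma_*(q^*\cW)\in\cL_0$.
\end{lemma}

\begin{proof}
Since $\Pi$ has codimension $n+1$, we have $R\sigma_*\cO_B(l\Delta)=\cO$ for $0\leq l\leq n$. Hence $R\sigma_*q^*\cO_{\PP^n}(-l)=\cO(-l)$ in this range. As $q$ is flat, Lemma~\ref{canonical}~c) exhibits $R\sigma_*(q^*\cW)$ as an iterated extension of the objects $\cO(-l)[l]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{norm}]
Let $B':=B\times_{\PP^n}\Gamma$, with projection $\rho:B'\ra B$. We write $\cO_{B'}(1)$ and $\omega$ for the pullbacks of $\cO_B(1)$ and $\omega$ to $B'$. We have $p_i^*\cO_Y(1)=h^*\cO_{\PP^n}(1)$, so there are sections
$$X_\nu-\xi\cdot p_i^*X_\nu\in H^0(\cO_{B'}(1)),\qquad n<\nu\leq r.$$
For fixed $i$ they cut out transversally the graph $\Sigma_i=\{(p_i(\gamma),\gamma)\mid\gamma\in\Gamma\}$. Let $D_i\ra\cO_{B'}$ be their truncated Koszul complex; it resolves the ideal of $\Sigma_i$. Put
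$$D:=D_1\otimes\dots\otimes D_d.$$
The term $D^{-s}$ is a direct sum of copies of $\cO_{B'}(-d-s)$. The group $G$ permutes the complexes $D_i$. By the symmetry of the tensor product of complexes, $D$ is $G$-linearized and the product map $D\ra\cO_{B'}$ is equivariant. This map is a quasi-isomorphism outside $\bigcup_i\Sigma_i$, in particular over $B\setminus Y$.

By flat base change, the projection formula and Lemma~\ref{canonical}~a) we have
\begin{equation}\label{direct}
R\rho_*(\omega\otimes\cO_{B'}(k))=q^*\cW\otimes\cO_B(k)\qquad\text{for all }k\in\Z.
\end{equation}
Apply $\rho_*$ termwise to $D\otimes\omega\ra\omega$ and take invariants. By Lemma~\ref{canonical}~b) we obtain a morphism of complexes
$$\varphi':C':=(\rho_*(D\otimes\omega))^G\ra q^*(\cW^G)=\cO_B.$$
By \eqref{direct} the termwise direct image computes the derived one, and taking invariants is exact. Hence $\varphi'$ is a quasi-isomorphism on $B\setminus Y$.

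Over $q^{-1}(U)$ the map $\rho$ is a $G$-torsor and $\omega$ is equivariantly trivial. There the graphs $\Sigma_i$ are disjoint, and their union is the scheme $\rho^{-1}(Y)$. Thus $D$ resolves the ideal of $\rho^{-1}(Y)$, and $C'$ resolves the ideal of $Y$ on $q^{-1}(U)$.

Now let $C:=R\sigma_*C'$ and $\varphi:=R\sigma_*\varphi':C\ra R\sigma_*\cO_B=\cO$. Since $\sigma$ is an isomorphism near $Y$, the assertions a) and b) hold. By \eqref{direct} the term $C'^{-s}$ is a direct summand of a sum of copies of $q^*\cW\otimes\cO_B(-d-s)$. Lemmas \ref{blowup} and \ref{regular}~c) give $(R\sigma_*C'^{-s})[s]\in\cL_d$. As $C$ is an iterated extension of these objects, it lies in $\cL_d$.
\end{proof}

\begin{remark}\label{image}
In the situation of Proposition~\ref{norm} the morphism $\varphi$ factors through the cohomology sheaf $\mathcal{H}^0(C)$, by Lemma~\ref{regular}~a). Let $\cJ\subset\cO$ be the image. By a) and b) the zero set of $\cJ$ is $Y$, and $\cJ=\cI_Y$ at the generic points of $Y$.
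\end{remark}

\medskip
\section{Application to regularity and radicals}
We first combine the two preceding sections to prove (1.1) and (1.2). Afterwards we compare the regularity of a scheme with that of its support.

\subsection{Linear bounds}
\begin{theorem}\label{equations}
Let $K$ be any field, and let $W\subset\PP^r$ be the subscheme defined by forms of degrees $d_1\geq\dots\geq d_s\geq1$. Then $W$ has a thickening $X$ with
$$\reg X\leq m:=1+\sum_{i=1}^{\min\{r,s\}}(d_i-1).$$
If $s=r$ and $W$ is finite, then no thickening has smaller regularity.
\end{theorem}

\begin{proof}
If $m=1$, then $W$ is a linear space and we take $X=W$. Otherwise we apply Corollary~\ref{criterion} to $\cF=\bigoplus_\nu\cO(-d_\nu)$. Only the case $i+j-1=r$ has to be considered, and we may assume $j\leq\min\{r,s\}$. The summands of $\Lambda^j\cF\otimes\cO(m-i)$ then have degree at least
$$m-i-(d_1+\dots+d_j)=m-1-\sum_{\nu=1}^j(d_\nu-1)-r\geq-r.$$
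So they have no higher cohomology, and the corollary applies.

If $s=r$ and $W$ is finite, then $W$ is a complete intersection and $\reg W=m$. Any thickening $X$ is finite and contains $W$. Hence $H^1(\cI_X(k))\ra H^1(\cI_W(k))$ is surjective for all $k$, the ideal sheaves being taken in the ambient space of $X$. It follows that $\reg X\geq m$.
\end{proof}

\begin{theorem}\label{degree}
Let $K$ be algebraically closed of characteristic zero. Let $Y\subsetneq\PP^r$ be a reduced closed subscheme of dimension at most $n$, where $n\geq1$, and let $d$ be the sum of the degrees of its irreducible components.

a) There is a subscheme $X$ of a projective space containing $\PP^r$ such that $X_\red=Y$ and $\reg X\leq n(d-1)+1$.

b) If $n\leq2$, there is a generically reduced subscheme $X\subset\PP^r$ such that $X_\red=Y$ and $\reg X\leq d$.
\end{theorem}

\begin{proof}
If $d=1$, take $X=Y$. Assume $d\geq2$, and let $\varphi:C\ra\cO$ and $\cJ$ be as in Proposition~\ref{norm} and Remark~\ref{image}.

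a) Represent $C$ by a complex $E$ as in Lemma~\ref{bundle}. Then $\varphi$ is represented by a morphism of complexes $E\ra\cO$. Its component $f:\cF=E^0\ra\cO$ has image $\cJ$, so the zero scheme of $f$ has support $Y$. We check the hypothesis of Corollary~\ref{criterion} for $m:=n(d-1)+1$.

Let $i,j\geq1$ and $b:=i+j-1$. We may assume $b\leq r$, so that $j\leq r$ and $m-i\geq-r$. Let $\Lambda^jE$ be the summand of $E^{\otimes j}$ on which the symmetric group acts by the sign. The injection of Lemma~\ref{bundle} is equivariant, so it restricts to an injection
$$H^b(\Lambda^j\cF\otimes\cO(m-i))\ra\HH^b(\Lambda^jE\otimes\cO(m-i)).$$
We show that the right hand side vanishes.

\emph{Case 1:} $j\leq n$. By Lemma~\ref{regular}~c) we have $\Lambda^jE\in\cL_{jd}$. Moreover
$$m-i\geq j(d-1)+1-i=jd-b.$$
So the group vanishes by Lemma~\ref{regular}~b).

\emph{Case 2:} $j>n$. On $P\setminus Y$ the map $E\ra\cO$ is a quasi-isomorphism of bounded complexes of vector bundles. Hence so is its $j$th tensor power, and so is the sign component $\Lambda^jE\ra\Lambda^j\cO$. As $j\geq2$, we have $\Lambda^j\cO=0$. Thus $\Lambda^jE$ is exact outside $Y$. Since $b\geq j>\dim Y$, the group vanishes by Remark~\ref{chase}~c).

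b) Let $X$ be defined by $\cJ$, and form an exact triangle $N\ra C\ra\cJ$. The cohomology sheaves of $N$ lie in degrees $\leq0$. By Proposition~\ref{norm} they are supported on a nowhere dense subset of $Y$, which has dimension at most one. So $\HH^{i+1}(N(k))=0$ for $i\geq1$, and $H^i(\cJ(k))$ is a quotient of $\HH^i(C(k))$. The latter vanishes for $k\geq d-i$.
\end{proof}

\begin{remark}
A hypersurface of degree $d$ in $\PP^r$ is not the support of a scheme $X$ with $\reg X<d$. Indeed, such a scheme would be defined by forms of degree less than $d$, and these vanish on all of $\PP^r$.

Over an algebraically closed field of any characteristic, a variety of degree $d$ in $\PP^r$ is the intersection, as a set, of cones of degree at most $d$. So Theorem~\ref{equations} shows that it is the support of a scheme of regularity at most $r(d-1)+1$.
\end{remark}

\subsection{The regularity of the support}
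The first example shows how much Theorem~\ref{equations} can gain on a reduced scheme.

\begin{example}
Let $\ia\subset S$ be generated by nonzero forms $f_1,\dots,f_s$ of degree $D\geq2$. In $S[U_1,\dots,U_s,V_1,\dots,V_s]$ consider the ideals
$$\ip:=(f_i-U_iV_i^{D-1}\mid1\leq i\leq s),\qquad\iq:=(U_1,\dots,U_s).$$
If $f\neq0$ lies in a domain $R$, then $R[U,V]/(f-UV^{D-1})$ is a domain containing $R$. So $\ip$ is a prime complete intersection, of regularity $s(D-1)+1$. Since $\ip+\iq=(\ia)+\iq$, the exact sequence $0\ra\ip\cap\iq\ra\ip\oplus\iq\ra\ip+\iq\ra0$ gives
$$\reg\ia\leq\max\{\reg(\ip\cap\iq)-1,\ s(D-1)+1\}.$$
Thus the reduced scheme $Y$ defined by $\ip\cap\iq$ inherits any large regularity of $\ia$, such as the doubly exponential one of \cite{MM}, \cite{BS}. But $Y$ is the zero set of $\ip\iq$, which is generated in degree $D+1$. By Theorem~\ref{equations} it is the support of a scheme of regularity at most $(r+2s)D+1$.
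\end{example}

If the number of variables may grow, there is no bound at all. The value three in the next theorem is the smallest possible one, by the result of \cite{EGHP} quoted in the introduction.

\begin{theorem}\label{radical}
Let $K$ be algebraically closed, and let $\delta\geq3$.

a) There is a $3$-regular arithmetically Cohen-Macaulay curve $X\subset\PP^{\delta+2}$, whose ideal is generated by quadrics, with $\reg X_\red\geq\delta+1$.

b) There is a $3$-regular subscheme $X\subset\PP^{2\delta+7}$ such that $X_\red$ is a smooth irreducible rational surface with $\reg X_\red\geq\delta$.
\end{theorem}

\begin{proof}
a) Let $T=\PP(\cO_{\PP^1}(1)\oplus\cO_{\PP^1}(\delta))\subset\PP^{\delta+2}$ be the rational normal scroll, with directrix line $\ell$, fibre class $F$ and hyperplane class $H=\ell+\delta F$. It is arithmetically Cohen-Macaulay and $2$-regular. Choose distinct fibres $F_1,\dots,F_{2\delta}$ and put
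$$X:=2\ell+F_1+\dots+F_{2\delta}\in|2H|.$$
Then $X$ is the intersection of $T$ with a quadric. So it is arithmetically Cohen-Macaulay and $3$-regular, and its ideal is generated by quadrics. Its support $Y$ has class $H+\delta F$. As $H^1$ and $H^2$ of all twists of $\cI_T$ vanish, we get for $k\geq1$
\begin{align*}
H^1(\cI_Y(k))&\cong H^1\bigl(\cO_T((k-1)H-\delta F)\bigr)\\
&\cong H^1\bigl(\Sym^{k-1}(\cO_{\PP^1}(1)\oplus\cO_{\PP^1}(\delta))\otimes\cO_{\PP^1}(-\delta)\bigr).
\end{align*}
For $k=\delta-1$ the last bundle has the summand $\cO_{\PP^1}(-2)$. Hence $\reg Y\geq\delta+1$.

b) Let $R:=K[u,v]$. Let $T:=\PP(\cO_{\PP^1}\oplus\cO_{\PP^1}(\delta))$, with ruling $p:T\ra\PP^1$ and negative section $\ell$. The line bundle $L:=\cO_T(2)\otimes p^*\cO_{\PP^1}(1)$ is ample, and its section ring is
$$Q=\bigoplus_{k\geq0}\bigoplus_{j=0}^{2k}Q_{k,j},\qquad Q_{k,j}=R_{k+j\delta},$$
where $k$ is the degree and $j$ is the order of vanishing along $\ell$. Define $Q'=\bigoplus Q'_{k,j}$ over the same indices, with $Q'_{k,1}:=R_k\oplus R_k$ and $Q'_{k,j}:=Q_{k,j}$ for $j\neq1$. Let $\psi:Q'\ra Q$ be the identity for $j\neq1$ and the map $(a,b)\mapsto au^\delta+bv^\delta$ for $j=1$.

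Define the product $Q'_{k,j}\times Q'_{k',j'}\ra Q'_{k+k',j+j'}$ by the $R$-module structures if $j+j'\leq1$, and by $x\cdot y:=\psi(x)\psi(y)$ otherwise. Then $\psi$ is multiplicative. The product is associative: in total second index one this is a module axiom, and in all other indices $\psi$ is injective.

The ring $Q'$ is generated in degree one. This is clear for the components with $j=1$ or $j$ even. For $j=2i+1$ with $1\leq i<k$, the products of elements of degree one span at least $R_{k+2i\delta}u^\delta+R_{k+2i\delta}v^\delta$, which is all of $R_{k+j\delta}$. The part of degree one has dimension $2\delta+8$. So $X:=\Proj Q'$ is a subscheme of $\PP^{2\delta+7}$.

The kernel of $\psi$ has square zero. Its cokernel in degree $k\geq1$ is $(R/(u^\delta,v^\delta))_{k+\delta}$, which is nonzero exactly for $k\leq\delta-2$. Hence $Y:=X_\red$ is isomorphic to $T$, and $h^1_Y(\delta-2)\neq0$. Thus $\reg Y\geq\delta$.

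It remains to bound the regularity of $X$. Let $\ib\subset Q'$ be the ideal formed by the components with $j\geq2$. Its sheaf is $\cO_T(-2\ell)$. For $k\geq1$ we have
$$Rp_*(L^k(-2\ell))=\bigoplus_{j=2}^{2k}\cO_{\PP^1}(k+j\delta),$$
so the $k$th twist of this sheaf has $H^0=\ib_k$ and $H^1=0$. The quotient $Q'/\ib$ agrees in positive degrees with the $R$-module $R^3$. So for $k\geq1$ the $k$th twist of its sheaf has $H^0=(Q'/\ib)_k$ and $H^1=0$. It follows that $H^0(\cO_X(k))=Q'_k$ and $H^1(\cO_X(k))=0$ for $k\geq1$. Finally $H^2(\cO_X)=H^2(\cO_T)=0$, since the nilradical of $\cO_X$ is supported on $\ell$. Therefore $h^1_X(2)=h^2_X(1)=h^3_X(0)=0$, and $X$ is $3$-regular.
\end{proof}

\end{document}
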